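\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}^{*}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Extremal lifts of graphs: the case of the disjoint union}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(G,A,\nu)$ be the partition function of a graph $G$ with a non-negative symmetric matrix $A$ and weight function $\nu$. P. Csikv\'ari gave a sign condition on the $2\times 2$ minors of $A$ under which
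$$Z(H,A,\nu)\leq Z(G,A,\nu)^2$$
for every $\nu$, every graph $G$ and every $2$-lift $H$ of $G$. We determine all matrices for which this conclusion holds. Up to direct sums and repeated rows they form three families: $TP_2$-matrices with ferromagnetic Potts blocks at the two ends, certain stars, and tensor products of two ferromagnetic $2\times 2$ matrices.

We also show that each of these matrices satisfies the corresponding inequality for all $k$-lifts.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})$ be a non-negative symmetric $q\times q$ matrix, and let $\nu\in\mathbb{R}^q_{\geq 0}$. We call the elements of $[q]$ \emph{states}. For a finite simple graph $G$ on $v(G)$ vertices put
$$Z(G,A,\nu)=\sum_{\varphi:V(G)\to[q]}\ \prod_{u\in V(G)}\nu_{\varphi(u)}\prod_{uv\in E(G)}a_{\varphi(u)\varphi(v)}.$$
A \emph{$k$-lift} of $G$ is obtained by replacing each vertex by $k$ vertices, and each edge by a perfect matching between the two corresponding $k$-sets. If the disjoint union of two copies always has the largest partition function among the $2$-lifts, then the infimum of $Z(G,A,\nu)^{1/v(G)}$ over $d$-regular graphs is approached by graphs of large girth. In this sense the infinite $d$-regular tree is extremal \cite{Cs}.

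For a matrix $M$ write $M[ij,kl]=M_{ik}M_{jl}-M_{il}M_{jk}$. We say that $M$ is $TP_2$ if these minors are non-negative for $i<j$ and $k<l$. The main theorem of \cite{Cs}, in its weighted form, is the following. (We record its choice of signs by a tournament.)

\begin{Th}[P. Csikv\'ari {\cite[Theorems 4.2 and 5.1]{Cs}}]\label{old}
Fix a tournament on $[q]$, and let $H$ be a $2$-lift of $G$.

(a) If $A[ij,kl]\geq 0$ whenever $i\to j$ and $k\to l$, then $Z(H,A,\nu)\leq Z(G,A,\nu)^2$ for every $\nu$.

(b) If $A[ij,kl]\leq 0$ whenever $i\to j$ and $k\to l$, then $Z(H,A,\nu)\leq Z(G\times K_2,A,\nu)$ for every $\nu$.
\end{Th}

N. Ruozzi \cite{Ru1} proved $Z(H)\leq Z(G)^k$ for $k$-lifts of log-supermodular models, which include those given by $TP_2$-matrices. In \cite{Ru2} he proved it for the ferromagnetic Potts model with arbitrary $\nu$. For $q\geq3$ this model violates the hypothesis of (a), so that hypothesis is not necessary. Related bounds for bipartite graphs were studied by P. Csikv\'ari, N. Ruozzi and S. Shams \cite{CRS}. Our aim is to replace the hypothesis of (a) by a necessary and sufficient one.

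\begin{Def}
Let $\cA$ be the family of non-negative symmetric matrices $A$ such that $Z(H,A,\nu)\leq Z(G,A,\nu)^2$ for all $\nu$, all graphs $G$ and all $2$-lifts $H$ of $G$.
\end{Def}

We call $A$ \emph{connected} if the graph of its non-zero entries is connected. It is enough to describe the connected members of $\cA$ with distinct rows, see Lemma~\ref{warm}.

A set $P$ of states is a \emph{Potts block} if $A$ is invariant under all permutations of $P$, and $a_{ii}\geq a_{ij}$ for $i,j\in P$. Every singleton is a Potts block.

\begin{Def}
(I) The matrix $A$ is of \emph{type I} if $[q]$ has a partition into Potts blocks $P_1,\dots,P_m$, with $|P_j|=1$ for $1<j<m$, such that the matrix $\overline{A}$ of block averages
$$\overline{a}_{st}=\frac{1}{|P_s||P_t|}\sum_{i\in P_s,\,j\in P_t}a_{ij}$$
is $TP_2$.

(II) It is of \emph{type II} if there is a Potts block $P\neq[q]$ of size $r\geq 2$ such that the rows outside $P$ are pairwise proportional and
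\begin{equation}\label{star}
\big(2a+(r-2)b\big)e\geq rc^2 .
\end{equation}
Here $a=a_{pp}$, $b=a_{pp'}$, $c=a_{po}$ and $e=a_{oo}$ for distinct $p,p'\in P$ and $o\notin P$.

(III) It is of \emph{type III} if, after relabelling the states, $A=B_1\otimes B_2$ with non-negative symmetric $2\times2$ matrices $B_1,B_2$ of non-negative determinant.
\end{Def}

Our main result is the following.

\begin{Th}\label{main}
Let $A$ be a connected non-negative symmetric matrix with distinct rows. The following are equivalent.

(i) $A\in\cA$.

(ii) $Z(H,A,\nu)\leq Z(G,A,\nu)^k$ for all $\nu$, all $k$, all graphs $G$ and all $k$-lifts $H$ of $G$.

(iii) $A$ is of type I, II or III.
\end{Th}

The connected matrices covered by Theorem~\ref{old}(a) are those of type I in which every block is a singleton (Lemma~\ref{order}). The Potts model is type I with $m=1$. Here are two matrices covered by neither result:
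$$\begin{pmatrix}5&2&2&3&1\\2&5&2&3&1\\2&2&5&3&1\\3&3&3&3&3\\1&1&1&3&3\end{pmatrix},\qquad
\begin{pmatrix}aI_r&\one\\ \one^T&1\end{pmatrix}\quad(r\geq3).$$
The first is of type I. The second is the Widom--Rowlinson model with $r$ colors and weight $a$ on monochromatic edges. It belongs to $\cA$ if and only if $a\geq r/2$.

For target graphs the answer is shorter. Following \cite{Cs}, a \emph{thick path} is a graph whose vertices can be placed on the real line so that $i$ and $j$ are adjacent exactly when their distance is at most $1$. In particular, every vertex has a loop.

\begin{Cor}\label{graphs}
A graph, possibly with loops, is in $\cA$ if and only if it becomes a thick path when its loopless isolated vertices are deleted.
\end{Cor}

The passage to $k$-lifts also gives an explicit bound for regular graphs. For positive $\nu$ let
$$\Phi_d(A,\nu)=\max_h\Big\{\sum_i\bar h_i\ln\nu_i+(d-1)\sum_i\bar h_i\ln\bar h_i+\frac d2\sum_{i,j}h_{ij}\ln\frac{a_{ij}}{h_{ij}}\Big\},$$
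where $h$ runs over the symmetric probability distributions on $[q]^2$, and $\bar h$ is the marginal of $h$.

\begin{Cor}\label{regular}
If $A\in\cA$, then $\ln Z(G,A,\nu)\geq v(G)\Phi_d(A,\nu)$ for every $d$-regular graph $G$.
\end{Cor}

We do not obtain a converse to part (b) of Theorem~\ref{old}, but its conclusion extends to $k$-lifts too.

\begin{Th}\label{anti}
Under the hypothesis of Theorem~\ref{old}(b), every $k$-lift $H$ of $G$ satisfies $Z(H,A,\nu)^2\leq Z(G\times K_2,A,\nu)^k$.
\end{Th}

\subsection{Methods}
To prove (iii)$\Rightarrow$(ii) we expand the Potts blocks into random clusters and apply Ruozzi's correlation inequality. Similar expansions were used by B. Graham and G. Grimmett \cite{GG} for the Blume--Capel model. For type II we cut the block into two halves of possibly non-integer size, as in the fractional fuzzy Potts model \cite{KW}.

Most of the work goes into (i)$\Rightarrow$(iii). If every vertex had its own weight function, we could restrict each vertex of a cycle to two states and follow the signs of the minors. This idea is familiar from conservative constraint satisfaction \cite{KZ,Chen}. We have a single $\nu$, so the restrictions must be produced by the graph. We first show that, for a suitable $\nu$, a graph can simulate the equality relation with prescribed weights. Gadgets tuned to phase coexistence are used in a similar spirit in approximate counting, see for instance \cite{GJ}. We then determine which restrictions can be enforced simultaneously.

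Section~\ref{s:warm} contains simple reductions, and Section~\ref{s:suff} proves (iii)$\Rightarrow$(ii). Sections~\ref{s:sim}--\ref{s:class} prove (i)$\Rightarrow$(iii). The remaining statements are derived in Section~\ref{s:rest}, and Section~\ref{s:end} lists open problems.

\section{Warm-up: components and pairs of states}\label{s:warm}

Throughout, $J$ is the all-ones matrix, $\circ$ is the entrywise product, and $\one_X$ is the indicator vector of $X$. Operations on vectors are entrywise. We put
$$e_2(M)=\sum_{i<j}M[ij,ij]=\tfrac12\big((\tr M)^2-\tr M^2\big).$$

\begin{Lemma}\label{warm}
(a) Each of the properties (i) and (ii) holds for $A$ if and only if it holds for all components of $A$. Neither is affected by deleting one of two states with identical rows.

(b) If $A\in\cA$, then $a_{ij}^2\leq a_{ii}a_{jj}$ for all $i,j$.
\end{Lemma}

\begin{proof}
(a) Zero weights give principal submatrices, and states with identical rows can be merged by adding their weights. Let $Z_c$ be the partition functions of the components of $A$. If $H$ is a connected $k$-lift of $G$ and the inequality holds for the components, then
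\begin{equation}\label{sum}
Z(H)=\sum_cZ_c(H)\leq\sum_cZ_c(G)^k\leq Z(G)^k.
\end{equation}
The general case follows by multiplying over the components of $H$.

(b) Take $\nu=\one_{\{i,j\}}$, $G=C_3$ and $H=C_6$. Then $Z(G)^2-Z(H)=2A[ij,ij]^3$.
\end{proof}

\section{The three types and their $k$-lifts}\label{s:suff}

A function $g\geq0$ on a lattice is \emph{log-supermodular} if $g(x)g(y)\leq g(x\vee y)g(x\wedge y)$. For $x^1,\dots,x^k$ in a product of chains, let $x^{[i]}$ be their coordinatewise $i$-th largest element. Repeated use of the definition gives
\begin{equation}\label{sort}
\prod_ig(x^i)\leq\prod_ig(x^{[i]}).
\end{equation}

\begin{Th}[N. Ruozzi {\cite[Theorem 3.8]{Ru1}}]\label{ruozzi}
Let $\Lambda$ be a finite product of finite chains. Let $f\geq0$ be a function on $\Lambda$, and let $g$ be log-supermodular on $\Lambda^k$. If $g(x^1,\dots,x^k)\leq\prod_if(x^{[i]})$ everywhere, then $\sum g\leq(\sum f)^k$.
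\end{Th}

Ruozzi states this for $\{0,1\}^n$. For chains, encode their elements by the strings $1\dots10\dots0$ and extend $f,g$ by zero. By \eqref{sort}, the theorem gives $Z(H)\leq Z(G)^k$ whenever all vertex and edge factors are log-supermodular.

A \emph{palette} is a finite list of pairs $(\kappa_c,p_c)$ of positive numbers such that $\sum_c\kappa_cp_c=1$, and $\kappa_c\geq1$ for some $c$ with maximal $p_c$. We think of $\kappa_c$ as the multiplicity of color $c$. Put $r=\sum_c\kappa_c$ and $L(n)=\sum_c\kappa_cp_c^n$. For $S\subseteq E(G)$ let
$$\psi_G(S)=r^{|S|}\prod_KL(|K|),$$
where $K$ runs over the components of $(V(G),S)$. The next lemma is essentially in \cite[Theorem III.1]{BBCK} and \cite[Lemma 5.3]{Ru2}. We include a proof since we need fractional multiplicities.

\begin{Lemma}\label{psi}
The function $\psi_G$ is increasing and log-supermodular. Let $H$ be a $k$-lift of $G$ and $S\subseteq E(H)$. If $S^{[i]}$ is the set of edges of $G$ with at least $i$ preimages in $S$, then $\psi_H(S)\leq\prod_{i=1}^k\psi_G(S^{[i]})$.
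\end{Lemma}

\begin{proof}
Let $\psi^0(S)=r^{-|S|}\psi(S)$. Adding an edge inside a component does not change $\psi^0$. Adding an edge between components of sizes $n$ and $n'$ multiplies it by
$$\gamma(n,n')=\frac{L(n+n')}{L(n)L(n')}.$$
We have $\gamma\geq1/r$ by Chebyshev's sum inequality, and $\gamma\leq1$ since $L(n)\geq\max_cp_c^n$. Moreover, $\gamma$ increases in both variables, as $L$ is log-convex. So $\psi$ is increasing, $\psi^0$ is decreasing, and both are log-supermodular.

Take a spanning forest of $S^{[k]}$ and extend it successively to spanning forests of $S^{[k-1]},\dots,S^{[1]}$. Call the last one $F$. The preimage of $(V(G),F)$ consists of $k$ disjoint copies of it. Let $S_1,\dots,S_k\subseteq F$ be the traces of $S$ on these copies. By monotonicity and \eqref{sort},
$$\psi^0_H(S)\leq\prod_i\psi_G^0(S_i)\leq\prod_i\psi^0_G(F\cap S^{[i]})=\prod_i\psi^0_G(S^{[i]}).$$
It remains to note that $|S|=\sum_i|S^{[i]}|$.
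\end{proof}

\begin{Prop}\label{chain}
Let $B$ be a non-negative symmetric $TP_2$-matrix of size $m$, and let $\lambda\in\mathbb{R}^m_{\geq0}$. Let $\psi^-,\psi^+$ come from two palettes. Let $\eta_-,\eta_+$ be random edge sets containing each edge independently with probabilities $t_-,t_+$. For $\varphi:V(G)\to[m]$ let $S_-$ consist of the edges of $\eta_-$ with both ends in state $1$, and $S_+$ of the edges of $\eta_+$ with both ends in state $m$. Then
$$Y(G)=\sum_\varphi\prod_u\lambda_{\varphi(u)}\prod_{uv\in E(G)}B_{\varphi(u)\varphi(v)}\cdot\mathbb{E}\psi_G^-(S_-)\cdot\mathbb{E}\psi_G^+(S_+)$$
satisfies $Y(H)\leq Y(G)^k$ for every $k$-lift $H$ of $G$.
\end{Prop}

\begin{proof}
Write $Y(G)=\sum_xf_G(x)$, where $x=(\varphi,\eta_+,\eta_-)$. Order $\eta_+$ by inclusion and $\eta_-$ by reverse inclusion. We have
$$S_+(x\wedge y)=S_+(x)\cap S_+(y),\qquad S_+(x\vee y)\supseteq S_+(x)\cup S_+(y),$$
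and the same holds for $S_-$ with $\wedge$ and $\vee$ exchanged. By Lemma~\ref{psi}, the factors $\psi^{\pm}(S_\pm(x))$ are log-supermodular. So are the other factors, hence $f_H$ is log-supermodular.

Regard a configuration $x$ on $H$ as $k$ configurations on $G$, and sort them. An edge with at least $i$ preimages in $S_+(x)$ belongs to $S_+(x^{[i]})$. An edge with at least $i$ preimages in $S_-(x)$ belongs to $S_-(x^{[k+1-i]})$. Lemma~\ref{psi}, together with \eqref{sort} for $B$, gives $f_H(x)\leq\prod_if_G(x^{[i]})$. Now apply Theorem~\ref{ruozzi}.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
By continuity we may assume $\nu>0$. Let $P$ be a Potts block with diagonal entries $b+\omega$ and off-diagonal entries $b$; for a singleton take $\omega=0$. Let $U\subseteq V(G)$ span the edge set $E(U)$. By the Fortuin--Kasteleyn expansion, the total weight of the maps $U\to P$ is
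\begin{equation}\label{FK}
\sum_{S\subseteq E(U)}\omega^{|S|}b^{|E(U)|-|S|}\prod_K\sum_{c\in P}\kappa_c\nu_c^{|K|},
\end{equation}
where all $\kappa_c=1$ and $K$ runs over the components of $(U,S)$. For general multiplicities put $\lambda=\sum_c\kappa_c\nu_c$ and $p_c=\nu_c/\lambda$. If this gives a palette, then \eqref{FK} equals
\begin{equation}\label{FK2}
\lambda^{|U|}(b+\omega/r)^{|E(U)|}\,\mathbb{E}\psi_G(\eta\cap E(U)),
\end{equation}
where $\eta$ has edge probability $\omega/(rb+\omega)$, read as $0$ if $\omega=0$.

\emph{Type I.} Applying this to $P_1$ and $P_m$ writes $Z(G,A,\nu)$ as $Y(G)$ with $B=\overline A$. If $m=1$, we expand only once and put $t_-=0$.

\emph{Type II.} If $be\geq c^2$, then $A$ is of type I, so assume $be<c^2$. Number the states of $P$ so that $\nu_1\geq\dots\geq\nu_r$, and let
$$\kappa^+=(1,0,\tfrac12,\dots,\tfrac12),\qquad\kappa^-=(0,1,\tfrac12,\dots,\tfrac12).$$
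Omitting the zeros, we get two palettes of total multiplicity $r/2$. Write $1=\kappa_c^++\kappa_c^-$ in \eqref{FK} and expand the product. This gives a sum over partitions $U=U_+\cup U_-$. Each edge between the two parts has weight $b$, and each part contributes a factor of the form \eqref{FK2}. Thus $Z(G,A,\nu)=Y(G)$ with
$$B=\begin{pmatrix}a^*&c&b\\c&e&c\\b&c&a^*\end{pmatrix},\qquad a^*=b+\frac{2(a-b)}{r},$$
where the middle state is replaced by the proportional states of $[q]\setminus P$. By \eqref{star} we have $be<c^2\leq a^*e$, so $B$ is $TP_2$.

\emph{Type III.} Identify the states with $\{0,1\}^2$. Exchanging $0$ and $1$ in the second coordinate does not change $\det B_2$, so we may assume $\nu_{00}\nu_{11}\geq\nu_{01}\nu_{10}$. Then all vertex and edge factors are log-supermodular.
\end{proof}

\section{Simulating equality}\label{s:sim}

\begin{Def}
Let $A$ have positive diagonal, and let $w$ be a positive vector. Let $\cN(w)$ be the set of matrices obtained from $A$, $I$, $J$ and $W=\diag(w)$ by ordinary and entrywise products. Let $\cM(w)$ be defined in the same way, with the inverses of the diagonal matrices in $\cN(\one)$ as further generators.

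We call $A$ \emph{admissible} if it is connected, has no proportional rows, satisfies $a_{ij}^2\leq a_{ii}a_{jj}$, and
\begin{equation}\label{e2}
e_2(M)\geq0\quad\text{for all $w>0$ and all $M\in\cM(w)$.}
\end{equation}
\end{Def}

In this section $A\in\cA$ is connected and has $q\geq2$ distinct rows. By Lemma~\ref{warm}(b), the vector $\delta=(a_{ii})_i$ is positive, and the numbers $c_{ij}=a_{ij}/\sqrt{\delta_i\delta_j}$ form a matrix $C$ with unit diagonal and entries in $[0,1]$. Two rows of $A$ are proportional exactly when the same rows of $C$ are equal. Let $C'$ be obtained from $C$ by merging equal rows. On each merged class $K$ choose a positive probability vector $\theta$, and put
$$\beta_K=\sum_{i\in K}\theta_i\sqrt{\delta_i},\qquad A'=\diag(\beta)\,C'\diag(\beta).$$
If $A$ has no proportional rows, then $A'=A$.

\begin{Prop}\label{sim}
The matrix $A'$ is admissible.
\end{Prop}

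We prepare the proof with two lemmas. Both use a standard consequence of Brouwer's theorem: a continuous self-map of a simplex that sends every face into itself is surjective.

\begin{Lemma}\label{loops}
Let $\nu>0$. The $2$-lift inequality holds for the matrix $C'$ if the vertices of even degree have weight function $\nu$, and those of odd degree have weight function $\nu\beta$.
\end{Lemma}

\begin{proof}
We show that the inequality holds for $A$ if each vertex $v$, together with its preimages, has weight function $w\delta^{t_v}$, where $w>0$ and $t_v\in\mathbb{Z}$. The lemma is the case $t_v=-\lfloor\deg(v)/2\rfloor$ and $w_i=\theta_i\nu_K$ for $i\in K$. After changing $w$ we may assume that $0\leq t_v\leq\tau$ and $\sum_i w_i=1$.

Let $\Omega$ be the complete $N$-partite graph with parts of size $2\tau+1$. Choose a configuration on $\Omega$ with probability proportional to its weight in $Z(\Omega,A,\mu)$. Call a part \emph{bad} if it contains states $i,j$ with $c_{ij}<1$. Since $\Omega$ is regular, we may replace $A$ by $C$ after changing $\mu$. If $y$ parts contain the same such pair, comparison with the best constant configuration shows that the configuration has probability at most $c_{ij}^{y(y-1)}$. There are only $e^{O(N)}$ configurations, so with probability $1-o(1)$ at most $N^{2/3}$ parts are bad. By symmetry, the first part is bad with probability $o(1)$, uniformly in $\mu$.

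Let the first part be $\{o,u_1,u_1',\dots,u_\tau,u_\tau'\}$. Form $\Omega_t$ by adding the edges $ou_s,ou_s'$ for $s\leq t$, and $u_su_s'$ for $s>t$. Let $z_t(i)$ be the total weight of the configurations on $\Omega_t$ with $\varphi(o)=i$. The weight of the added edges is bounded above. If the first part is not bad, it is also bounded away from zero, and it equals $\delta_{\varphi(o)}^t$ times its value for $t=0$. Hence $z_t=\delta^tz_0+o(\|z_0\|_1)$.

The map $\mu\mapsto z_0/\|z_0\|_1$ preserves the faces of the simplex, so it takes the value $w$. With this $\mu$, attach a copy of $\Omega_{t_v}$ at its vertex $o$ to each vertex $v$ of $G$ and to both preimages of $v$. Apply the inequality to the resulting graphs, and let $N\to\infty$.
\end{proof}

Let $F$ be a graph with two terminals, and consider it with matrix $C'$ and weight function $\nu$. Its \emph{transfer matrix} has as $(i,j)$ entry the total weight of the configurations with terminal states $i,j$, where the terminals get weight function $\sqrt{\nu}$.

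\begin{Lemma}\label{equality}
For every $w>0$ and $\varepsilon>0$ there are $\nu>0$ and a graph $F$ with two non-adjacent terminals and all degrees even, such that a positive multiple of its transfer matrix is within $\varepsilon$ of $\diag(w)$.
\end{Lemma}

\begin{proof}
In this proof we write $C$ for $C'$ and $q$ for its size. No two rows of $C$ are proportional. Let $\cT$ be the compact set of positive semidefinite matrices with non-negative entries and trace $1$. For $T\in\cT$ and even $n\geq2$ put
$$\mu_i=(T^2)_{ii},\qquad M=C\diag(\mu)C,\qquad U=T^n\circ M^{\circ n},\qquad\Psi_n(T)=U/\tr U.$$
We have $U_{ii}>0$ if and only if $T_{ii}>0$. By Schur's product theorem, $\Psi_n$ is a continuous self-map of $\cT$.

If $F$ has transfer matrix $T$, then $U$ is a transfer matrix too. Indeed, put $n$ copies of $F$ in series, and join the two ends by $n$ paths of length two. To the middle vertex of each path attach a cycle made of two copies of $F$. This keeps the graph simple, the degrees even, and the terminals non-adjacent.

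Let $\cT_j$ be the closed set of those $T\in\cT$ that have a zero diagonal entry or at least $j$ components.

\medskip
\noindent\emph{Claim. Let $j<q$. If $T_n\in\cT_j$ and $\Psi_n(T_n)\to S$ along a sequence $n\to\infty$, then $S\in\cT_{j+1}$.}
\medskip

Suppose not. Then $S$ has positive diagonal, so the ratios $U_{ii}/U_{ll}$ stay bounded. Along a subsequence, $T=T_n$ has the same $j$ components as $S$. Rescale $T$ so that its largest eigenvalue is $1$. Then $\mu_i\leq M_{ii}\leq q$.

Let $Q$ be a component, with largest eigenvalue $\lambda$. A largest coordinate $z\in Q$ of the corresponding eigenvector satisfies
$$(T^n)_{zz}\geq\lambda^n/q,\qquad\mu_z\geq\lambda^2/q.$$
In a component with $\lambda=1$ this gives $U_{zz}\geq q^{-n-1}$, while $U_{zz}\leq(\lambda q)^n$ in every component. So $\lambda$ and $\mu_z$ are bounded away from zero in every component.

The matrix $M$ is the Gram matrix of the rows of $C$ in $L^2(\mu)$. If $\vartheta_{il}$ is the angle between rows $i$ and $l$, then $U_{il}\leq\sqrt{U_{ii}U_{ll}}\cos^n\vartheta_{il}$. Thus $S_{il}>0$ implies $\vartheta_{il}=O(n^{-1/2})$. By the triangle inequality this bound holds for all $i,l\in Q$. For $l\in Q$ and any state $y$, Lagrange's identity now gives
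\begin{equation}\label{lagrange}
\mu_z\mu_y(c_{ly}-c_{lz}c_{zy})^2\leq M_{zz}M_{ll}-M_{zl}^2=O(1/n).
\end{equation}
So for each $y$, either $\mu_y=O(1/n)$ or $c_{ly}=c_{lz}c_{zy}\leq c_{zy}$. It follows that $M_{ll}\leq(1+O(1/n))M_{zz}$. Since $U_{zz}=O(U_{ll})$, we obtain
$$\lambda^n/q\leq(T^n)_{zz}=O\big((T^n)_{ll}\big)=O(\lambda^{n-2}\mu_l).$$
Hence every $\mu_l$, in every component, is bounded away from zero. By \eqref{lagrange}, row $l$ is then proportional to row $z$, so $l=z$. Thus $j=q$, a contradiction. This proves the claim.

\medskip
By the claim and compactness, for every neighborhood of $\cT_{j+1}$ some $\Psi_n$ maps a neighborhood of $\cT_j$ into it. As $\cT_1=\cT$, a composition $\Psi$ of such maps sends all of $\cT$ into any prescribed neighborhood of $\cT_q$.

Start with two isolated terminals, whose transfer matrix is $T_0=(\sqrt{\nu_i\nu_l})_{i,l}$. The map sending $\nu$ to the diagonal of $\Psi(T_0)$ preserves the faces of the simplex, so it takes the value $w/\|w\|_1$. For this $\nu$, an element of $\cT_q$ close to $\Psi(T_0)$ has positive diagonal, and is therefore a diagonal matrix.
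\end{proof}

\begin{proof}[Proof of Proposition~\ref{sim}]
Only \eqref{e2} needs proof. First let $M\in\cN(w)$, built from $A'$. Ordinary and entrywise products correspond to series and parallel connections. So $M$ is the matrix of partition functions of a two-terminal multigraph in which each vertex $v$ has a weight function $w^{s_v}$, with $s_v\in\mathbb{Z}_{\geq0}$. If the terminals coincide, then $M$ is diagonal and there is nothing to prove. Otherwise, identifying them gives a multigraph $G$ with partition function $\tr M$. Gluing two copies cyclically gives a $2$-lift $H$ with partition function $\tr M^2$.

Let $\Delta\geq2$ bound the degrees of $G$. Take $F$ and $\nu$ from Lemma~\ref{equality} for the vector $w^{1/n}$. Replace each vertex $v$ of $G$ by a cycle of $s_vn+\Delta$ copies of $F$. Attach the ends of the edges at $v$ to distinct junctions of this cycle, and make the same replacements in $H$. We get a simple graph and a $2$-lift of it. The vertices of odd degree are exactly the ends of the original edges, and their factors $\beta$ turn $C'$ into $A'$ on these edges. Apply Lemma~\ref{loops} and let $\varepsilon\to0$. This gives the inequality for $G$ and $H$ with weight functions $w^{s_v+\Delta/n}$. Letting $n\to\infty$ gives $e_2(M)\geq0$.

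Finally, suppose that $M\in\cM(w)$ uses the inverses of $D_1,\dots,D_s$. Put $D=D_1\cdots D_s$ and $W'=W^{1/n}D^{-1}$. Then $W=(W'D)^n$ and $W'\prod_{l\neq j}D_l\to D_j^{-1}$. So $M$ is a limit of matrices already treated.
\end{proof}

\section{Exposed sets of states}\label{s:exp}

In this section and the next, $A$ is admissible, with diagonal $\delta$ and normalization $C$ as before. Two states are \emph{twins} if exchanging them preserves $A$. This is an equivalence relation. Its classes are Potts blocks, and $a_{pp}>a_{pp'}$ for distinct twins $p,p'$.

A \emph{field} at $w$ is a vector $f$ with $\diag(f)\in\cM(w)$. Fields are positive, they are closed under products, and they include $w$, $\delta$ and $\delta^{-1}$. If $f$ is a field and $M\in\cM(w)$, then $Mf$ is a field, since $\diag(Mf)=(M\diag(f)J)\circ I$. Every field is given by an expression that can be evaluated at any $w\geq0$ and is continuous in $w$. If $w$ is constant on a set of twins, then so is every field.

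Let $\cK(w)$ be the closed convex cone generated by $\pm\one$ and the logarithms of the fields. A set $S$ of states is \emph{exposed} at $w$ if some $h\in\cK(w)$ satisfies $h_i>h_j$ for all $i\in S$ and $j\notin S$. By rational approximation, some field then has the same property. So $S$ stays exposed under small changes of $w$.

\begin{Lemma}\label{cycle}
Let $\pi_1,\dots,\pi_\ell$ be ordered pairs exposed at $w$, let $\pi_{\ell+1}=\pi_1$, and let $M_1,\dots,M_\ell\in\cM(w)$. Then $\prod_tM_t[\pi_t,\pi_{t+1}]\geq0$.
\end{Lemma}

\begin{proof}
Let $F_t$ be the diagonal matrix of a field exposing $\pi_t$. By the Cauchy--Binet formula, the product is the limit of
$e_2(F_1^nM_1\cdots F_\ell^nM_\ell)/\prod_tF_t[\pi_t,\pi_t]^n$.
\end{proof}

Next we put a metric on the states. Let $N=A\circ A^2$ and $R_{ij}=N_{ij}^2/(N_{ii}N_{jj})$. Then $R\in\cM(w)$ has unit diagonal and the same support as $A$. Its other entries are less than $1$, because no two rows of $A$ are proportional. Let $\rho$ be the shortest path metric for the edge lengths $-\ln R_{ij}$.

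The entries of $Q_n=(R^{\circ n})^q$ lie between $e^{-n\rho_{ij}}$ and $q^qe^{-n\rho_{ij}}$. Hence, if
$$\langle ij,kl\rangle=\rho_{il}+\rho_{jk}-\rho_{ik}-\rho_{jl}$$
is non-zero, it has the sign of $Q_n[ij,kl]$ for large $n$. So \emph{any factor in Lemma~\ref{cycle} may be replaced by $\langle\pi_t,\pi_{t+1}\rangle$.}

Suppose that a field $f$ exposes a set $X$ of twins on which $w$ is constant, for instance a single state. After scaling, $f^s\to\one_X$. So for $M\in\cM(w)$ the vector $M\one_X$ is a limit of scaled fields. Taking $M=Q_n$ and letting $n\to\infty$ gives
\begin{equation}\label{pin}
-\rho(\cdot,X)\in\cK(w).
\end{equation}

To expose several sets at once, we start from a tie and break it in different ways. We say that $w$ is \emph{peaked} on $T\subseteq[q]$ if $w=1$ on $T$ and $0<w<1$ elsewhere.

\begin{Lemma}\label{tie}
(a) Suppose that $x,y\in T$ are not twins, and that the states of $T\setminus\{x,y\}$ are pairwise twins. For a dense open set of the vectors $w$ peaked on $T$, one of the fields $\delta$ and $Aw$ takes different values at $x$ and $y$.

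(b) Let $w$ be peaked on $T$, let $f$ be a field at $w$, and put $g=\ln f$. Let $u\in\mathbb{R}^T$ and $L>0$. There are vectors $w_\varepsilon\to w$ such that, for each $|t|\leq L$, the cone $\cK(w_\varepsilon)$ contains a vector tending to $u+tg$ on $T$ and to $-\infty$ off $T$. If $u$ and $g$ are constant on $X\subseteq T$, then so is $w_\varepsilon$.
\end{Lemma}

\begin{proof}
(a) If $\delta_x=\delta_y$, then $(Aw)_x-(Aw)_y=\sum_{z\neq x,y}(a_{xz}-a_{yz})w_z$. The terms with $z\in T$ are all equal. So the sum vanishes identically only if $x$ and $y$ are twins.

(b) Let $w_\varepsilon=e^{\varepsilon(u-Lg)}$ on $T$ and $w_\varepsilon=w$ elsewhere. Take the vector $\varepsilon^{-1}\ln w_\varepsilon+(L+t)\ln f(w_\varepsilon)$.
\end{proof}

We will use (b) for finitely many $t$ at a time, with $L$ large and then $\varepsilon$ small. Note that if $T$ consists of three states from different twin classes, then by (a) some field $\delta^n\cdot Aw$ is injective on $T$.

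\begin{Lemma}\label{two}
Suppose that $x,y$ are not twins, and let $X$ be $\{x\}$ or the twin class of $x$. Let $x',y'\notin X\cup\{y\}$ satisfy $\rho_{xx'}+\rho_{x'y'}+\rho_{y'y}=\rho_{xy}$, where $x'=y'$ is allowed. Then there is a $w$, constant on $X$, at which
$$X,\quad\{y\},\quad X\cup\{y\},\quad X\cup\{x'\},\quad\{y',y\}$$
are all exposed.
\end{Lemma}

\begin{proof}
Fix $s$ with $s\rho_{ij}>2$ for all $i\neq j$. Take $w$ as in Lemma~\ref{tie}(a), peaked on $T=X\cup\{y\}$, with $\ln w\in(-2,-1)$ at $x',y'$, and $\ln w<-2-s\max\rho$ at the remaining states. Apply Lemma~\ref{tie}(b) with $u=0$ and $t=\pm1$. Then $X$, $\{y\}$ and $T$ are exposed at $w_\varepsilon$. By \eqref{pin}, the vectors $\ln w_\varepsilon-s\rho(\cdot,X)$ and $\ln w_\varepsilon-s\rho(\cdot,y)$ lie in $\cK(w_\varepsilon)$. They expose the last two sets.
\end{proof}

\section{The classification}\label{s:class}

The metric $\rho$ induces a metric on the twin classes. We say that $p$ is \emph{between} $x$ and $y$ if $p\neq x,y$ and $\rho_{xp}+\rho_{py}=\rho_{xy}$.

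\begin{Lemma}\label{triangle}
Among any three twin classes, one is between the other two.
\end{Lemma}

\begin{proof}
Let $T=\{x,y,z\}$ consist of representatives. Apply Lemma~\ref{tie} with $g_x<g_y<g_z$ and $u=-\one_{\{y\}}$. Taking $t$ very negative, zero and very positive, we expose $xy$, $xz$ and $yz$ at the same $w_\varepsilon$. If all three triangle inequalities are strict, then $\langle xy,xz\rangle>0$, $\langle xz,yz\rangle>0$ and $\langle yz,xy\rangle<0$. This contradicts Lemma~\ref{cycle}.
\end{proof}

We now use a theorem going back to K. Menger, see \cite{RR}. A finite metric space in which every triangle is degenerate either embeds isometrically in the real line, or is a \emph{rectangle}. The latter means that it has four points $x,p,y,p'$ with
$$\rho_{xp}=\rho_{yp'},\qquad\rho_{xp'}=\rho_{yp},\qquad\rho_{xy}=\rho_{pp'}=\rho_{xp}+\rho_{xp'}.$$

Suppose that $i,j$ lie in different classes with no class between them. A shortest path from $i$ to $j$ cannot pass through another twin of $i$ or $j$, so it is a single edge. Hence
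\begin{equation}\label{adjacent}
a_{ij}>0\quad\text{and}\quad R_{ij}=e^{-\rho_{ij}}.
\end{equation}

\subsection{Tensor products}

\begin{Lemma}\label{square}
Let $p$ and $p'$ be between $x$ and $y$, with $|\rho_{xp}-\rho_{xp'}|<\rho_{pp'}$. Then the pairs $xp$, $xy$, $py$, $pp'$ cannot be exposed at the same $w$.
\end{Lemma}

\begin{proof}
The numbers $\langle xp,xy\rangle$, $\langle xy,py\rangle$ and $\langle py,pp'\rangle$ are positive, and $\langle pp',xp\rangle$ is negative. Apply Lemma~\ref{cycle}.
\end{proof}

\begin{Lemma}\label{middle}
Let $p,p'$ be distinct twins, and let $x,y$ lie in two other classes. If $p$ is between $x$ and $y$, and $a_{xp},a_{yp}>0$, then $A$ is of type III.
\end{Lemma}

\begin{proof}
Let $T=\{x,y,p,p'\}$, with coordinates listed in this order, and put $\theta=\rho_{py}/\rho_{xy}$. Take $w$ as in Lemma~\ref{tie}(a). We claim that every field at $w$ satisfies
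\begin{equation}\label{rel}
f_p=f_{p'}=f_x^\theta f_y^{1-\theta}.
\end{equation}
This says that on $T$ the vector $\ln f$ lies in the span of $\one$ and $\rho(\cdot,x)$. Suppose that $g=\ln f$ does not. After multiplying $f$ by a power of a field separating $x$ and $y$, we may assume $g_x\neq g_y$. Apply Lemma~\ref{tie}(b) with $u=(2,2,1,0)$. Small values of $t$ of the two signs expose $x$ and $y$. So by \eqref{pin} we may add any real multiple of $\rho(\cdot,x)$ on $T$. In this way we approximate any finitely many vectors $h$ with $h_p-h_{p'}=1$. Such vectors expose each of the four pairs in Lemma~\ref{square}, a contradiction.

By continuity, \eqref{rel} holds for every field expression at every $w$ with $0\leq w\leq1$ and $w=1$ on $T$.

Put $\alpha=c_{xp}$, $\beta=c_{yp}$, $\gamma=c_{xy}$ and $b=c_{pp'}<1$. By symmetry we may assume that some field at the original $w$ has $f_x>f_y$. Since $w^m\to\one_T$, the vectors $A^{\circ s}(f^n\one_T)$ satisfy \eqref{rel} for all $s,n\geq1$, and so does $\delta$. With $\kappa=1/(1-\theta)$, it follows that $C^{\circ s}(1,\zeta^\kappa,\zeta,\zeta)^T$ satisfies \eqref{rel} for a sequence $\zeta\to0$. That is,
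\begin{equation}\label{zeta}
\alpha^s+(1+b^s)\zeta+\beta^s\zeta^\kappa=(1+2\alpha^s\zeta+\gamma^s\zeta^\kappa)^\theta(\gamma^s+2\beta^s\zeta+\zeta^\kappa)^{1-\theta}.
\end{equation}
The constant terms give $\alpha=\gamma^{1-\theta}$, so $\gamma>0$. The linear terms give
$$1+b^s=2\theta\,\alpha^{2s}+2(1-\theta)(\alpha\beta/\gamma)^s\qquad(s\geq1).$$
Exponentials with distinct positive bases are linearly independent. Hence $\theta=1/2$ and $\{1,b\}=\{\alpha^2,\alpha\beta/\gamma\}$. The square of \eqref{zeta} is now a polynomial identity, and its leading coefficients give $\beta^2=\gamma$. Thus $\beta=\alpha$ and $b=\gamma=\alpha^2$. Since also $\delta_x\delta_y=\delta_p\delta_{p'}$, the restriction of $A$ to $T$ is of type III. It is invertible, as $\alpha<1$.

It remains to show that $T=[q]$. Let $z\notin T$, and let $v$ be the column of $A$ at $z$. Put $v_n=A(\delta^n\one_T)$ for $n=0,1$. Apply \eqref{rel} to $A(\delta^nw)$ at $w=\one_T+\tau\one_{\{z\}}$, for $0\leq\tau\leq1$. In the coordinates $x,y,p$, the quadratic form $\xi_x\xi_y-\xi_p^2$ then vanishes on the span of $v$ and $v_n$. This form vanishes on no plane, so on $T$ the vector $v$ is a multiple of both $v_0$ and $v_1$.

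If $\delta_x=\delta_y$, then $v_0$ is constant on $T$. Thus $a_{xz}=a_{yz}$ for all $z\neq x,y$, and $x,y$ would be twins. So $\delta_x\neq\delta_y$, and $v_0,v_1$ are independent on $T$. Hence $v=0$ on $T$ for every $z\notin T$. Since $A$ is connected, $T=[q]$.
\end{proof}

\begin{Lemma}\label{rectangle}
If the twin classes form a rectangle, then $A$ is of type III.
\end{Lemma}

\begin{proof}
By \eqref{adjacent} and Lemma~\ref{middle} we may assume that the states are $x,p,y,p'$. Put $\chi(h)=h_p+h_{p'}-h_x-h_y$. The kernel of $\chi$ is spanned by $\one$, $\rho(\cdot,x)$ and $\rho(\cdot,p)$.

Suppose that a fixed vector $h$ lies in $\cK(w)$ whenever $x$ is exposed at $w$. We claim that $\chi(h)\leq0$. Assume the contrary. In both cases below $x$ and $y$ are exposed, so by \eqref{pin} we may arrange that $h_x=h_y=0$. By symmetry let $h_p\geq h_{p'}$, so that $h_p>0$.

If $h_{p'}>0$, then $h$ exposes $pp'$. Lemma~\ref{two} with $x'=y'=p$ now contradicts Lemma~\ref{square}. If $h_{p'}\leq0$, apply Lemma~\ref{tie} with $T=\{x,y,p'\}$, an injective $g$, and $u=-g^2$. The choice $t=2g_i$ exposes $i\in T$, and $h$ exposes $p$. By \eqref{pin}, the cone $\cK(w_\varepsilon)$ contains $\ker\chi$. As $\chi(h)>0>\chi(\ln w_\varepsilon)$, the cone is all of $\mathbb{R}^4$. This again contradicts Lemma~\ref{square}, and the claim follows.

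Let $B$ be $A$ or $A^2$. Applying the claim to $\pm(\ln B_{ii})_i$ gives
\begin{equation}\label{modular}
B_{xx}B_{yy}=B_{pp}B_{p'p'}.
\end{equation}
If a field $f$ exposes $x$, then the scaled fields $Bf^n$ tend to the column of $B$ at $x$. If $B_{xy}=0$, this puts $-\one_{\{y\}}$ in $\cK(w)$, against the claim. So the column is positive, and the claim gives
$$B_{xp}B_{xp'}\leq B_{xx}B_{xy}.$$
On the other hand, $R_{xy}\leq e^{-\rho_{xy}}=R_{xp}R_{xp'}$. By \eqref{modular}, this is the reverse inequality for $N=A\circ A^2$. So equality holds for $B=A$.

By symmetry, all rows and columns of $(\ln a_{ij})$ lie in $\ker\chi$. Label $x,p,p',y$ by $00,10,01,11$. Then the entry at $(\sigma\tau,\sigma'\tau')$ has the form
$$\ell_1(\sigma,\sigma')+\ell_2(\tau,\tau')+c(\sigma\tau'+\tau\sigma')$$
with symmetric $\ell_1,\ell_2$. By \eqref{modular} we have $c=0$, so $A$ is a tensor product. Its factors have non-negative determinants since $a_{ij}^2\leq a_{ii}a_{jj}$.
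\end{proof}

\subsection{Chains and stars}

By Lemmas~\ref{middle} and \ref{rectangle}, we may now assume that the twin classes $P_1,\dots,P_m$ lie on a line in this order, and that $|P_j|=1$ for $1<j<m$. If $m=1$, then $A$ is of type I.

\begin{Lemma}\label{long}
If $m\geq3$, then $\overline A$ is $TP_2$.
\end{Lemma}

\begin{proof}
Let $j$ denote a representative of $P_j$. By \eqref{adjacent} we have $a_{j,j+1}>0$. For $j\geq i+2$, Lemma~\ref{two} exposes $\pi_1=(i,i+1)$, $\pi_2=(i,j)$ and $\pi_3=(j-1,j)$ at the same $w$. Both $\langle\pi_1,\pi_2\rangle$ and $\langle\pi_2,\pi_3\rangle$ are positive, so Lemma~\ref{cycle} gives
$$A[\pi_1,\pi_2]\geq0,\qquad A[\pi_2,\pi_3]\geq0,\qquad A[\pi_1,\pi_3]\geq0.$$
By the first two inequalities, $a_{ij}>0$ implies $a_{i+1,j}>0$ and $a_{i,j-1}>0$. Consequently, if $i<i'$, $j<j'$ and $\overline a_{ij'}\overline a_{i'j}>0$, then $\overline A$ is positive on $[i,i']\times[j,j']$. By telescoping, it is enough to check the minors of $\overline A$ with consecutive rows and consecutive columns. The third inequality handles the non-principal ones. The principal ones on two singleton classes are non-negative by admissibility. Only the two corners remain.

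By symmetry we treat $P=P_1$. Use Lemma~\ref{two} with $X=P$, $x'=y'=2$ and $y=3$. All matrices $M\in\cM(w)$ commute with the permutations of $P$. Let $\widehat M$ be the matrix of $M$ on the vectors constant on $P$, in which $P$ is a single index. The map $M\mapsto\widehat M$ is multiplicative and keeps the entries outside $P$. Let $F_2,F_3$ be the diagonal matrices of fields exposing $P\cup\{2\}$ and $P\cup\{3\}$, and put
$$M=Q_nF_3^sQ_nF_2^s\,A\,F_2^sQ_nF_3^sQ_n.$$
Since $\{2,3\}$ is exposed, $\widehat M[23,23]=M[23,23]\geq0$. Letting $s\to\infty$ in the Cauchy--Binet formula gives
$$\widehat Q_n[23,P3]\;\widehat Q_n[P3,P2]\;\widehat A[P2,P2]\;\widehat Q_n[P2,P3]\;\widehat Q_n[P3,23]\geq0.$$
For large $n$ the four minors of $\widehat Q_n$ are positive, because $\langle23,13\rangle$ and $\langle13,12\rangle$ are. Hence $|P|\cdot\overline A[12,12]=\widehat A[P2,P2]\geq0$.
\end{proof}

\begin{Lemma}\label{twoblocks}
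If $m=2$ and both classes have at least two states, then $\det\overline A\geq0$.
\end{Lemma}

\begin{proof}
Call the classes $P,P'$ and their sizes $r,r'$. Let $c>0$ be the entry between them, and suppose that $\det\overline A<0$. Take $w$ close to $\one+\one_P$ with distinct entries. Let $p_1,p_2$ be the states of $P$ with the largest and second largest weight, and define $p_1',p_2'\in P'$ in the same way.

The sets $\{p_1\}$, $\{p_1,p_2\}$, $\{p_1'\}$ and $\{p_1',p_2'\}$ are all exposed. If $A\one$ is not constant, the fields $(A\one)^{\pm n}w$ expose them. If it is constant, then $r(\overline a_{11}-c)=r'(\overline a_{22}-c)$, and both sides are negative because $\det\overline A<0$. In this case $Aw$ is larger on $P'$ than on $P$, and on $P'$ it is ordered like $w$. So the fields $w$ and $Aw$ expose the four sets.

It follows that for $j=1,2$ the matrices
$$M_j=A\diag(A\one_{\{p_1\}})\,A^j\diag(A\one_{\{p_1'\}})\,A$$
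and their transposes are limits of scaled elements of $\cM(w)$. The $(p_s,p'_t)$ entry of $M_j$ is $f_s^TA^jf'_t$. Here $f_s=(a_{ip_s}a_{ip_1})_i$ is constant on $P'$, and $f'_t=(a_{ip'_t}a_{ip'_1})_i$ is constant on $P$. Averaging over the permutations of $P$, and then of $P'$, shows that the entry depends only on the class sums of $f_s$ and $f'_t$. If $X$ and $X'$ are the $2\times2$ matrices of these sums, then
$$M_j[p_1p_2,p_1'p_2']=\det X\cdot\det\overline{A^j}\cdot\det X'.$$
We have $\det X=(a_{p_1p_1}-a_{p_1p_2})^2r'c^2\neq0$, and likewise $\det X'\neq0$. Also $\det\overline{A^2}=rr'(\det\overline A)^2>0$. So the minors of $M_1$ and $M_2$ have opposite signs. This contradicts Lemma~\ref{cycle} for $M_1$ and $M_2^T$.
\end{proof}

\begin{Lemma}\label{starlemma}
If the classes are $P$ and $\{o\}$, with $|P|=r\geq2$, then \eqref{star} holds.
\end{Lemma}

\begin{proof}
Let $w=\varepsilon$ on $P$ and $w_o=1$. Put $\xi=a+(r-1)b-rc^2/e$. The eigenvalues of $WA$ are $e+O(\varepsilon)$, $\varepsilon\xi+O(\varepsilon^2)$, and $\varepsilon(a-b)$ with multiplicity $r-1$. Letting $\varepsilon\to0$ in $e_2((WA)^\ell)\geq0$ gives $(r-1)(a-b)^\ell+\xi^\ell\geq0$. Large odd $\ell$ force $\xi\geq b-a$, which is \eqref{star}.
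\end{proof}

The only case left is $m=q=2$, where $A$ is $TP_2$. Thus every admissible matrix is of type I, II or III.

\begin{proof}[Proof of Theorem~\ref{main}]
We proved (iii)$\Rightarrow$(ii) in Section~\ref{s:suff}, and (ii)$\Rightarrow$(i) is trivial. Assume (i) and $q\geq2$. By Proposition~\ref{sim}, the matrix $A'$ of Section~\ref{s:sim} is of one of the three types, for every choice of $\theta$. If $A$ has no proportional rows, we are done.

Otherwise, let $K$ be any merged class with at least two states. Its diagonal entries are distinct, since the rows of $A$ are. So $\beta_K$ ranges over an interval as $\theta$ varies. For a generic choice, each such $\beta_K$ differs from all other entries of $\beta$, and it satisfies no relation $\beta_K\beta_L=\beta_{L'}\beta_{L''}$ with four distinct indices. Then $A'$ is not of type III, and no such $K$ lies in a Potts block of size at least two. Hence $A$ arises from a matrix of type I or II by replacing some singleton blocks by sets of proportional states. This preserves the type.
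\end{proof}

\section{Proofs of the corollaries and of Theorem~\ref{anti}}\label{s:rest}

\begin{proof}[Proof of Corollary~\ref{graphs}]
Thick paths are $TP_2$, so they are in $\cA$. They are closed under disjoint unions and duplication of vertices. So for the converse we may take a connected $0$--$1$ matrix $A\in\cA$ with $q\geq2$ distinct rows. Its diagonal entries are $1$.

A Potts block of size $r\geq2$ has $b=0$ and average $1/r$. It is joined to another state, so it cannot occur in a $TP_2$-matrix $\overline A$. In type II, \eqref{star} gives $r=2$, which is the looped path on three vertices. Type III would give $A=J$. Hence $A$ is $TP_2$ in some order. For $i<j<l$ we get $a_{ij}a_{jl}\geq a_{il}$. Graphs with such an order are exactly the unit interval graphs \cite{Rob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
Let $H_k$ be a uniformly random $k$-lift of $G$. P. Vontobel \cite{Von} proved that $\limsup_k\frac1k\ln\mathbb{E}Z(H_k,A,\nu)$ is the maximum of the Bethe functional over all locally consistent edge distributions. Using the same distribution $h$ on every edge shows that this maximum is at least $v(G)\Phi_d(A,\nu)$, see \cite[Section 8]{Cs}. By Theorem~\ref{main} and Lemma~\ref{warm}, it is at most $\ln Z(G,A,\nu)$.
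\end{proof}

The next lemma replaces tournaments by linear orders. A similar fact is known for finite-valued constraint satisfaction problems \cite{KTZ}.

\begin{Lemma}\label{order}
Let $B$ be a non-negative matrix whose bipartite support graph is connected. Suppose that there are tournaments on its rows and on its columns with $B[ij,kl]\geq0$ whenever $i\to j$ and $k\to l$. Then some linear order of the rows agrees with the tournament on all non-proportional pairs. The same holds for the columns, and in these orders $B$ is $TP_2$.
\end{Lemma}

\begin{proof}
For large $n$ the matrix $X=(BB^T)^n$ is positive. By the Cauchy--Binet formula it satisfies the sign condition with the row tournament on both sides. It has the same left kernel as $B$, hence the same proportional rows. Put $\phi(i)=\sum_{k\to l}X_{il}/X_{ik}$. If $i\to j$, then $\phi(i)\leq\phi(j)$ term by term, with equality only for proportional rows. Order the rows by $\phi$, and treat the columns in the same way.
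\end{proof}

\begin{proof}[Proof of Theorem~\ref{anti}]
Reverse the tournament on the columns of $A$. By Lemma~\ref{order}, every non-trivial component $B$ of the bipartite support graph of $A$ is $TP_2$ after ordering its rows and columns.

Let $\Gamma$ be a connected bipartite graph with an edge. Then $Z(\Gamma)=\sum_BZ_B(\Gamma)$, where $Z_B$ maps the first side of $\Gamma$ to the rows of $B$ and the second side to its columns. Each $Z_B$ has log-supermodular factors. So Theorem~\ref{ruozzi} and the argument of \eqref{sum} give the $k$-lift inequality for all bipartite graphs.

Finally, $H\times K_2$ is a $k$-lift of the bipartite graph $G\times K_2$. Theorem~\ref{old}(b), applied to two disjoint copies of $H$, now gives
$$Z(H)^2\leq Z(H\times K_2)\leq Z(G\times K_2)^k.\qedhere$$
\end{proof}

\section{Concluding remarks and open problems}\label{s:end}

\subsection{Concluding remarks}
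The structure in Theorem~\ref{main} comes from asking for the inequality for every $\nu$. With $\nu=\one$ alone, no submatrix is forbidden. Indeed, let $B$ be any symmetric $q\times q$ matrix with entries in $[0,1]$, and let $A=B\oplus J\oplus J$. For a connected $2$-lift $H$ of $G$ we have
$$Z(H,A,\one)\leq3q^{2v(G)}\leq Z(G,A,\one)^2.$$

\subsection{Open problems}
Our simulation uses a positive diagonal and non-bipartite graphs, so it does not apply to part (b) of Theorem~\ref{old}.

\begin{Prob}
For which matrices $A$ does $Z(H,A,\nu)\leq Z(G\times K_2,A,\nu)$ hold for all $\nu$, all graphs $G$ and all $2$-lifts $H$ of $G$?
\end{Prob}

Our proof that (i) implies (ii) passes through the classification.

\begin{Prob}
Fix both $A$ and $\nu$. Does the inequality for all $2$-lifts imply the inequality for all $k$-lifts?
\end{Prob}

\end{document}
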